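# A short proof of Loh's scale-calibration theorem for penalized Huber regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loh showed that the weighted ℓ₁-penalized Huber estimator has error of order $\tau\sqrt{k\log p/n}$ whenever the Huber parameter $\tau$ is at least three times the noise level, and that Lepski's method therefore adapts to an unknown noise level. We prove the error bound in about a page, with better constants and on a single event for all $\tau$. The proof uses no auxiliary constrained estimator, no covering argument and no transfer from sparse vectors to a cone. Its only concentration tools are the inequalities of Hoeffding and McDiarmid. The printed statement needs two corrections, and we show by counterexample that both are unavoidable. Replacing one step gives the result for sub-Gaussian designs with $p\gg n$.

## 1. The theorem

We reprove the main result of Loh [1]: the error bound (Theorem 1 there) and its adaptive forms (Theorems 2 and 3 there). All numbering and comments refer to the November 2018 arXiv text. Its later results on one-step estimators are not treated here.

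We observe i.i.d. pairs $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, where $p\ge2$ and
$$y_i=x_i^T\beta^*+\varepsilon_i,\qquad i=1,\dots,n.$$
The error $\varepsilon_i$ is symmetric, is independent of $x_i$, and has variance $\sigma^2\in(0,\infty)$. The support $S$ of $\beta^*$ has at most $k$ elements, where $k\ge1$.

For a weight function $w:\mathbb R^p\to[0,1]$, put
$$w_i=w(x_i),\qquad z_i=w_ix_i,\qquad \mu=\lambda_{\min}\big(\mathbb E[w_1z_1z_1^T]\big),$$
and assume $\mu>0$. The Huber loss $\ell_\tau$ vanishes at $0$ and has derivative $\psi_\tau(t)=\operatorname{sign}(t)\min\{|t|,\tau\}$. The estimator is any
$$\hat\beta_\tau\in\arg\min_\beta\Big\{\frac1n\sum_{i=1}^n w_i\,\ell_\tau\big(w_i(y_i-x_i^T\beta)\big)+\lambda\tau\|\beta\|_1\Big\}.$$
Loh's weights are chosen so that
$$\|z_i\|_2\le b, \tag{B}$$
where our $b$ is the constant $b'$ of [1].

**Theorem 1.** *Assume (B) and $0<\lambda\le\mu/(18b\sqrt k)$. With probability at least $1-(2p+1)e^{-n\lambda^2/(8b^2)}$, for every $\tau\ge3\sigma$ and every minimizer $\hat\beta_\tau$,*
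$$\|\hat\beta_\tau-\beta^*\|_2\le\frac{3}{\mu}\,\tau\lambda\sqrt k,\qquad \|\hat\beta_\tau-\beta^*\|_1\le4\sqrt k\,\|\hat\beta_\tau-\beta^*\|_2. \tag{1}$$

To state the adaptive form, fix $\delta\ge3\lambda\sqrt k/\mu$ and define the norm
$$N(v)=\max\{\|v\|_2,\ \|v\|_1/(4\sqrt k)\}.$$
Given $0<\sigma_{\min}<\sigma_{\max}$, let $\sigma_j=2^j\sigma_{\min}$, $\mathcal J=\{j\ge1:\sigma_j<2\sigma_{\max}\}$ and $\hat\beta_{(j)}=\hat\beta_{3\sigma_j}$. Lepski's rule selects
$$j_*=\min\big\{j\in\mathcal J:\ N(\hat\beta_{(i)}-\hat\beta_{(j)})\le6\sigma_i\delta\ \text{ for all }i\in\mathcal J,\ i>j\big\}.$$

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) On the event of Theorem 1, every grid with $\sigma_{\min}\le\sigma\le\sigma_{\max}$, even a data-dependent one, gives*
$$N(\hat\beta_{(j_*)}-\beta^*)\le18\sigma\delta. \tag{2}$$

*(b) Suppose $V=\mathbb Ey_1^2<\infty$. Let $\sigma_{\max}^2$ be twice the median of the means of the $y_i^2$ over $G$ disjoint blocks. Let $\sigma_{\min}=2^{-M}\sigma_{\max}$, where $M\ge1$ and $3V/2^{M/2+1}\le\sigma^2$. There is an $n_0$, depending only on the law of $y_1$, such that if every block has at least $n_0$ points, then (2) holds with probability at least*
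$$1-(2p+1)e^{-n\lambda^2/(8b^2)}-e^{-G/8}.$$

### Relation to the statements in [1]

Take Loh's tuning $\lambda=2c_0b\sqrt{\log p/n}$. The hypothesis of Theorem 1 becomes
$$n\ge(36c_0b^2/\mu)^2\,k\log p, \tag{3}$$
and its failure probability is at most $3p^{1-c_0^2/2}$. Take $\delta=C\sqrt{k\log p/n}$ with any $C\ge6c_0b/\mu$. Then $j_*$ is exactly Loh's rule, and (2) is exactly Loh's conclusion:
$$\|\hat\beta_{(j_*)}-\beta^*\|_2\le18C\sigma\sqrt{\frac{k\log p}n},\qquad \|\hat\beta_{(j_*)}-\beta^*\|_1\le72C\sigma k\sqrt{\frac{\log p}n}.$$
The factor $C$ is missing from the display in [1, Theorem 2], but appears in its proof and in [1, Theorem 3]. In (b), Loh takes $G$ to be a small multiple of $n$.

The constants hidden in the statement of [1, Theorem 1] can be read from its Appendix B. That proof gives the bound $10.8\,\tau\lambda\sqrt k/\mu$, and its last step requires $\lambda<\mu/(21.6\,b\sqrt k)$. Our Theorem 1 has a smaller error constant and a wider range of $\lambda$.

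Read literally, the printed theorem makes two further claims: that $\lambda$ may be arbitrarily large, and that the failure probability is $c_1e^{-c_2n}$ even when $\lambda\asymp\sqrt{\log p/n}$. **Both claims are false**, as Section 6 shows. The Hoeffding step in [1] actually yields a failure probability $p^{-c}$, as ours does.

## 2. Earlier proofs and what is new

Loh's proof builds on [2] and uses two lemmas of Loh and Wainwright [3]. The closest other results I know concern unweighted estimators.

- Sun, Zhou and Fan [4] use the localized analysis of [5]. Their fixed-design theorem assumes a restricted eigenvalue condition and needs $n\gtrsim k^2\log p$. Their supplement treats random designs with $n\gtrsim k\log p$, and also a Lepski rule.
- Pan, Sun and Zhou [6] treat sub-exponential designs through restricted strong convexity on a local cone.
- D'Orsi et al. [7] treat symmetric noise through local strong convexity, for designs with restricted eigenvalue and spreadness properties.
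- Alquier, Cottet and Lecué [8] derive such bounds from a general empirical-process theory for Lipschitz losses.
- Sasai and Fujisawa [9] adapt to an unknown scale with a SLOPE penalty. They state their bound for all sufficiently large scales, and their proof uses generic chaining.

What is new here is the proof. It replaces the steps of [1] as follows.

| Task | In [1] | Here |
|---|---|---|
| Handle the linear part of the loss | Constrained estimator, then an interior-point argument | One scalar inequality, valid at every distance |
| Obtain curvature | Nets on sparse spheres, a union bound over supports, and a sparse-to-cone lemma | One variance computation and McDiarmid's inequality |
| Cover many values of $\tau$ | Union bound over a fixed grid | Sort the errors once, which covers all $\tau$ |

The second replacement rests on an observation about sample size. The condition $n\gtrsim(b^4/\mu^2)k\log p$, which [1] needs in its last step, already forces the whole Gram matrix to concentrate in Frobenius norm. Sparsity is therefore not needed for curvature.

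The third replacement removes the grid size from the failure probability. It also closes a gap: [1, Theorem 3] applies a fixed-grid result to a grid computed from the same responses.

Several ingredients are standard. The cone calculation is the usual Lasso one [10]. Pairing a gradient difference with the error appears in [2, 4, 5], and discarding observations with large noise appears in [1, 2]. Bounding a Euclidean norm by its second moment and bounded differences is a textbook device [11]. The comparison in Section 4 is Lepski's [12], as used in [1].

## 3. Proof of Theorem 1

We use two classical inequalities.

**Hoeffding, maximal form [13].** For independent fair signs $s_i$, real numbers $c_i$ and $t>0$,
$$\mathbb P\Big(\max_{m\le n}\Big|\sum_{i\le m}s_ic_i\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sum_ic_i^2}\Big).$$

**McDiarmid [14].** Suppose $F$ is a function of $n$ independent variables, and changing one variable changes $F$ by at most $d$. Then $\mathbb P(F\ge\mathbb EF+t)\le e^{-2t^2/(nd^2)}$ for $t>0$. For sums, this is the ordinary Hoeffding inequality.

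Put $\eta_i=w_i\varepsilon_i$ and $a_i=w_i\mathbf 1\{|\varepsilon_i|\le3\sigma/2\}$. For a level $R>0$, define
$$g_\tau(\Delta)=\frac1n\sum_iw_i\,\psi_\tau(\eta_i-z_i^T\Delta)\,z_i,\qquad Q(u)=\frac1n\sum_ia_i\min\{(z_i^Tu)^2,R^2\}.$$
The vector $g_\tau(\Delta)$ is minus the gradient of the loss at $\beta^*+\Delta$. The function $Q$ does not depend on $\tau$.

### Step 1: a deterministic bound

**Lemma 3.** *Let $\tau\ge3\sigma$ and $\kappa>3R\lambda\sqrt k$. Suppose that $\|g_\tau(0)\|_\infty\le\lambda\tau/2$, and that $Q(u)\ge\kappa$ whenever $\|u\|_2=1$ and $\|u\|_1\le4\sqrt k$. Then every minimizer satisfies (1), with $3/(2\kappa)$ in place of $3/\mu$.*

*Proof.* We may assume $\hat\beta_\tau\neq\beta^*$. Write $\hat\beta_\tau-\beta^*=ru$ with $r>0$ and $\|u\|_2=1$, and put $t_i=z_i^Tu$.

Optimality gives $g_\tau(ru)=\lambda\tau\zeta$ for a subgradient $\zeta$ of $\|\cdot\|_1$ at $\hat\beta_\tau$. We have $\|\zeta\|_\infty\le1$, and $\zeta_ju_j=|u_j|$ for $j\notin S$. Hence $\zeta^Tu\ge\|u\|_1-2\|u_S\|_1$, and
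$$\frac1n\sum_iw_it_i\big[\psi_\tau(\eta_i)-\psi_\tau(\eta_i-rt_i)\big]=u^T\big[g_\tau(0)-g_\tau(ru)\big]\le\frac{\lambda\tau}2\big(4\|u_S\|_1-\|u\|_1\big). \tag{4}$$
Every summand on the left is nonnegative, because $\psi_\tau$ is nondecreasing. Thus $\|u\|_1\le4\|u_S\|_1\le4\sqrt k$, which is the $\ell_1$ claim.

Put $\rho=\min\{r,\tau/(2R)\}$. If $a_i>0$, then $|\eta_i|\le\tau/2$, so $\psi_\tau$ has slope one within distance $\tau/2$ of $\eta_i$. For these $i$,
$$t_i\big[\psi_\tau(\eta_i)-\psi_\tau(\eta_i-rt_i)\big]\ge|t_i|\min\{r|t_i|,\tau/2\}\ge\rho\min\{t_i^2,R^2\}.$$
The left side of (4) is therefore at least $\rho Q(u)\ge\rho\kappa$. The right side is at most $\frac32\lambda\tau\sqrt k$. So
$$\rho\le\frac{3\lambda\tau\sqrt k}{2\kappa}<\frac\tau{2R}.$$
The strict inequality forces $\rho=r$, which gives the $\ell_2$ claim. ∎

### Step 2: the gradient, for all τ at once

**Lemma 4.** *Condition on covariates satisfying $\frac1n\sum_iz_{ij}^2\le D^2$ for all $j$. With probability at least $1-2pe^{-n\lambda^2/(8D^2)}$, we have $\|g_\tau(0)\|_\infty\le\lambda\tau/2$ for all $\tau>0$.*

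*Proof.* By symmetry, we may write $\varepsilon_i=s_i|\varepsilon_i|$, where the $s_i$ are independent fair signs, independent of the covariates and the $|\varepsilon_i|$. Condition also on the $|\varepsilon_i|$, and relabel so that $|\eta_1|\ge\dots\ge|\eta_n|$. Since $\min\{|\eta|/\tau,1\}=\int_0^1\mathbf 1\{|\eta|>h\tau\}\,dh$,
$$\frac{g_\tau(0)}\tau=\int_0^1\frac1n\sum_{i:\,|\eta_i|>h\tau}s_iw_iz_i\;dh.$$
For every $\tau$, this is a convex combination of the same partial sums $\frac1n\sum_{i\le m}s_iw_iz_i$, $0\le m\le n$. Apply the maximal Hoeffding inequality with $t=n\lambda/2$ to each of the $p$ coordinates. ∎

### Step 3: curvature and conclusion

We may assume $\lambda\ge2b/\sqrt n$, since otherwise the probability claimed in Theorem 1 is negative.

Take $R=b$. By (B), every unit vector $u$ satisfies $Q(u)=u^T\hat Hu$, where
$$\hat H=\frac1n\sum_ia_iz_iz_i^T.$$
Independence and Chebyshev's inequality give
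$$\mathbb E\hat H=\mathbb P(|\varepsilon_1|\le3\sigma/2)\,\mathbb E[w_1z_1z_1^T]\succeq\tfrac59\mu I.$$

Let $F=\|\hat H-\mathbb E\hat H\|_{\mathrm F}$. The matrices $a_iz_iz_i^T$ are independent and have Frobenius norm at most $b^2$. Variances add, so
$$\mathbb EF\le(\mathbb EF^2)^{1/2}\le b^2/\sqrt n\le b\lambda/2.$$
Changing one observation changes $F$ by at most $2b^2/n$. By McDiarmid's inequality, $F\le b\lambda\le\mu/18$ with probability at least $1-e^{-n\lambda^2/(8b^2)}$. On this event, every unit vector satisfies
$$Q(u)\ge\tfrac59\mu-\tfrac1{18}\mu=\tfrac12\mu.$$

Intersect this event with that of Lemma 4, taking $D=b$. Since $3b\lambda\sqrt k\le\mu/6$, Lemma 3 applies with $\kappa=\mu/2$ to every $\tau\ge3\sigma$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

(a) Let $j$ be the least positive integer with $\sigma_j\ge\sigma$. Either $\sigma_j=2\sigma_{\min}$ or $\sigma_j<2\sigma$. In both cases $j\in\mathcal J$ and $\sigma_j\le2\sigma$.

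By (1), $N(\hat\beta_{(i)}-\beta^*)\le3\sigma_i\delta$ for all $i\ge j$. The triangle inequality shows that $j$ passes Lepski's test, so $j_*\le j$. Therefore
$$N(\hat\beta_{(j_*)}-\beta^*)\le N(\hat\beta_{(j_*)}-\hat\beta_{(j)})+N(\hat\beta_{(j)}-\beta^*)\le9\sigma_j\delta\le18\sigma\delta.$$

(b) By the weak law of large numbers, there is an $n_0$ such that a mean of at least $n_0$ independent copies of $y_1^2$ lies in $[V/2,3V/2]$ with probability at least $3/4$. The median leaves this interval only if at least half the block means do. By Hoeffding's inequality, that has probability at most $e^{-G/8}$. Otherwise,
$$\sigma_{\max}^2\ge V\ge\sigma^2,\qquad\sigma_{\min}^2\le3V/4^M\le3V/2^{M/2+1}\le\sigma^2,$$
and (a) applies. ∎

The weak law is uniform over uniformly integrable families. So under the $(2+\epsilon)$-moment assumption of [1], $n_0$ depends only on $\epsilon$ and a bound on $\mathbb E|y_1/\sqrt V|^{2+\epsilon}$.

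The proof of Loh's theorem is now complete. The remaining two sections are complements.

## 5. Sub-Gaussian designs with p ≫ n

Under (B), taking traces gives $p\mu\le b^2$. Condition (3), like the corresponding condition in the proof in [1], thus forces $n\gtrsim p^2$. Section 6 shows that no proof can reach $p\gg n$ under (B) with Loh's tuning.

Loh remarks, without proof, that the weights can be dropped for sub-Gaussian covariates. This case does allow $p\gg n$, and the rate is known for fixed $\tau$ (see [6, 8]). To cover it, we only need to replace Step 3. We use Maurey's random rounding [15], which was applied to restricted eigenvalues in [16, 17].

**Theorem 5.** *In place of (B), assume $\mathbb E\exp((z_1^Tu)^2/K^2)\le2$ for all unit vectors $u$. The choice $w\equiv1$ is allowed. Put $L=K^2/\mu$ and $m=\lceil768Lk\rceil$, and suppose*
$$n\ge6400L^4m\log(2p+1),\qquad0<\lambda\sqrt k\le K/(108L^{3/2}).$$
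*With probability at least $1-2pe^{-n\lambda^2/(8K^2)}-2e^{-n/(6400L^4)}$, the bounds (1) hold for all $\tau\ge3\sigma$, with $24/\mu$ in place of $3/\mu$.*

For bounded $L$ and $\lambda\asymp K\sqrt{\log p/n}$, both conditions read $n\gtrsim k\log p$. Section 4 then applies unchanged on this event, with $\delta\ge24\lambda\sqrt k/\mu$.

*Proof.* The inequality $e^t\ge1+t+t^2/2$ for $t\ge0$ gives $\mathbb E(z_1^Tu)^2\le K^2$ and $\mathbb E(z_1^Tu)^4\le2K^4$ for unit $u$. In particular, $L\ge1$.

Take $R^2=5K^4/\mu$, and put $\phi(t)=\min\{t^2,R^2\}$ and $q(u)=\mathbb EQ(u)$. Since $\phi(t)\ge t^2-t^4/(4R^2)$, every unit $u$ satisfies
$$q(u)\ge\tfrac59\big(\mu-K^4/(2R^2)\big)=\mu/2.$$

Let $\mathcal V$ be the set of averages of $m$ vectors from $\{0,\pm4\sqrt k\,\mathbf e_1,\dots,\pm4\sqrt k\,\mathbf e_p\}$, where the $\mathbf e_j$ are the coordinate vectors. Consider the two events
$$Q(v)\ge q(v)-\mu/16\ \text{ for all }v\in\mathcal V,\qquad\frac1n\sum_iz_{ij}^2\le K^2\ \text{ for all }j.$$
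By Hoeffding's inequality, the first fails with probability at most $(2p+1)^me^{-n/(3200L^4)}$. By Markov's inequality applied to $\exp(\sum_iz_{ij}^2/K^2)$, the second fails with probability at most $p(2/e)^n$. Each of these bounds is at most $e^{-n/(6400L^4)}$. Fix a sample in both events.

Let $\|u\|_2=1$ and $\|u\|_1\le4\sqrt k$. Let $Y$ equal $4\sqrt k\operatorname{sign}(u_j)\mathbf e_j$ with probability $|u_j|/(4\sqrt k)$ for each $j$, and $0$ otherwise. Then $\mathbb EY=u$. Let $v\in\mathcal V$ be the average of $m$ independent copies of $Y$. For any positive semidefinite $\Gamma$ with diagonal entries at most $K^2$,
$$\mathbb E_v\,(v-u)^T\Gamma(v-u)\le\frac{\mathbb E\,Y^T\Gamma Y}m\le\frac{16kK^2}m\le\frac\mu{48}. \tag{5}$$

Since $\sqrt\phi$ is 1-Lipschitz, $\phi(s)\ge\frac12\phi(t)-(s-t)^2$. Combine this with (5), first for $\Gamma=\frac1n\sum_iz_iz_i^T$ and then for $\Gamma=\mathbb Ez_1z_1^T$. As $0\le a_i\le1$, we get
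$$Q(u)\ge\tfrac12\mathbb E_vQ(v)-\frac\mu{48},\qquad\mathbb E_vq(v)\ge\tfrac12q(u)-\frac\mu{48}.$$
Consequently,
$$Q(u)\ge\frac12\Big(\frac\mu4-\frac\mu{48}-\frac\mu{16}\Big)-\frac\mu{48}=\frac\mu{16}.$$
Finally, $3R\lambda\sqrt k\le\sqrt5\,\mu/36<\mu/16$. Apply Lemma 4 with $D=K$ and Lemma 3 with $\kappa=\mu/16$. ∎

## 6. Both corrections are necessary

Call $x_1$ a *coordinate design* if it is uniform on $\{\pm\mathbf e_1,\dots,\pm\mathbf e_p\}$. With Loh's weight $w(x)=\min\{1,1/\|x\|_2\}$, this design has $w_i=1$, $b=1$ and $\mu=1/p$.

**The penalty cannot be arbitrarily large.** For any design, if coordinate $j$ of $\hat\beta_\tau$ is nonzero, the optimality condition gives $\lambda\le\frac1n\sum_i|z_{ij}|$. Suppose $\lambda\ge2\,\mathbb E|z_{1j}|$. By Markov's inequality, that coordinate vanishes with probability at least $1/2$. The error is then at least $|\beta_j^*|$, which can be arbitrarily large.

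For the coordinate design, this happens once $\lambda\ge2\mu/b$. So for $k=1$, the upper bound on $\lambda$ in Theorem 1 is sharp up to a constant, and so is the factor $b^4/\mu^2$ in (3).

Moreover, every design satisfying (B) has a coordinate with $\mathbb E|z_{1j}|\le b/\sqrt p$. With Loh's tuning and $n\le c_0^2\,p\log p$, the error bound therefore fails for some 1-sparse $\beta^*$, whatever the design.

**The failure probability cannot be $c_1e^{-c_2n}$.** Fix $p$ and take the coordinate design. Let $\beta^*=0$ and $k=1$, and let the $\varepsilon_i$ be fair signs, so that $\sigma=1$. Loh's tuning is $\lambda=A/\sqrt n$ for a constant $A$.

The objective separates over coordinates. For $2\le\tau\le5$, its derivative in the first coordinate at a point $t\in(0,1]$ is at most
$$t+5\lambda-\frac1n\sum_ix_{i1}\varepsilon_i.$$
Fix any $T>0$, let $n\ge T^2$, and consider the event $\sum_ix_{i1}\varepsilon_i>(T+5A)\sqrt n$. On this event the derivative is negative at $t=T/\sqrt n$. By convexity, $\|\hat\beta_\tau-\beta^*\|_2>T/\sqrt n$ for all $\tau\in[2,5]$.

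By the central limit theorem, the probability of this event tends to a positive limit. Thus no choice of constants gives an exponentially small failure probability at $\tau=3\sigma$. The same holds for the adaptive estimator: here the median of means gives $\sigma_{\max}=\sqrt2$, the choice $M=2$ is admissible, and both resulting values of $\tau$ lie in $[2,5]$.
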